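# Global time–metric equivalence and the general law of dimension change under time reparameterizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time reparameterization of a flow is known to be *locally* equivalent to a change of metric, and its effect on the information dimension $D_1$ is known when the pointwise dimension exists. We remove both restrictions. We first show that, in the absence of equilibria, the time–metric equivalence holds *globally* for every $C^1$ reparameterization if and only if no transverse perturbation stays bounded for all time. On a transitive aperiodic attractor this means uniform hyperbolicity, and without it a generic reparameterization cannot be matched by any metric. We then derive the transformation law of $D_1$ for arbitrary invariant measures and integrable reparameterizations. This dimension is invariant for every ergodic measure. In general it is a convex, and not always linear, function of the ergodic weights, and we determine which convex functions occur in smooth flows.

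---

Relativistic systems have no preferred time parameter. The discovery that Lyapunov exponents depend on this parameter [1] raised the question of which indicators of chaos are independent of the observer [2,3]. Motter and Gelfert [4] gave two answers, developed further in Ref. [5]: a time reparameterization acts on nearby trajectories as a change of metric would, and $D_1$ is the only generalized dimension that a bounded reparameterization can alter. Each answer has a restriction. The metric is only local, because it becomes multivalued when orbits recur. The rule for $D_1$ relies on the existence of the pointwise dimension, which holds under hyperbolicity assumptions [6] but can fail even for ergodic measures of smooth systems [7].

In this paper, we give a necessary and sufficient condition for the time–metric equivalence to be global. That hyperbolicity suffices is implicit in the classical theory of time changes [8]. The main point is the converse, which shows that time reparameterizations alone detect hyperbolicity. We then obtain the law for $D_1$ with no assumption on pointwise dimensions, and we show by construction that its form cannot be narrowed.

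We consider a system and its reparameterization,

$$
\frac{dx}{dt}=f(x),\qquad d\tau=r(x)\,dt, \tag{1}
$$

where $f$ is a complete $C^\infty$ vector field on a Riemannian manifold $(M,g)$ of dimension $N\ge2$. We denote the flow by $\varphi_t$, fix a compact invariant set $S$, and call $r$ a *clock*. Until we come to dimensions, clocks are positive $C^1$ functions with $r$, $1/r$, and $\|dr\|$ bounded, and they carry the $C^1$ topology. Until then we also assume that $f\neq0$ on $S$, and that either $S=M$ or nonperiodic points are dense in $S$. Throughout, $\chi$ is a smooth cutoff equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$.

Let $\psi_\tau$ be the flow of $f/r$, and let $\tau(x,t)=\int_0^t r(\varphi_sx)\,ds$. The evolution matrices before and after the reparameterization are $\Phi(x,t)=D\varphi_t(x)$ and $\Phi_r(x,t)=D\psi_\tau(x)|_{\tau=\tau(x,t)}$. The local metric of Ref. [4] satisfies $\|\Phi v\|_{\tilde g}=\|\Phi_rv\|_g$ for short times and for initial points on a transversal. Imposed at all initial points, this would force $\tilde g=g$, so a global version must allow the initial vectors to be matched. We say that a continuous metric $\tilde g$ over $S$ is *globally related* to $g$ by $r$ if there are invertible linear maps $A_x$ of $T_xM$, continuous in $x$, with

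$$
\|\Phi(x,t)v\|_{\tilde g}=\|\Phi_r(x,t)A_xv\|_g \tag{2}
$$

for all $x\in S$, $v\in T_xM$, and $t\in\mathbb R$. We also consider the weaker requirement that, for some constant $C$ and some linear maps $A_x$ with no regularity in $x$,

$$
C^{-1}\|\Phi(x,t)v\|\le\|\Phi_r(x,t)A_xv\|\le C\,\|\Phi(x,t)v\| \tag{3}
$$

for all such $x,v,t$. Unlabeled norms refer to $g$.

We first put the variational equation in a convenient form. Differentiating $\psi_{\tau(x,t)}(x)=\varphi_t(x)$ in $x$ gives, as in Ref. [5],

$$
\Phi_r(x,t)v=\Phi(x,t)v-\frac{f}{r}(\varphi_tx)\int_0^t dr\big(\Phi(x,s)v\big)\,ds. \tag{4}
$$

Let $E=f^\perp$ and $\eta=\langle f,\cdot\rangle/\|f\|^2$. We use the coordinates $J_rv=(\xi,\theta)$, where $\xi$ is the orthogonal projection of $v$ onto $E$ and $\theta=r\,\eta(v)$. By Eq. (4), the derivative of $\theta$ along $\Phi_rv$ is the one-form $\mathcal L_f(r\eta)-dr$ evaluated on $\Phi v$, where $\mathcal L_f$ is the Lie derivative. This form vanishes on $f$, and hence

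$$
\xi(t)=P(x,t)\xi(0),\qquad \dot\theta=b_r(\xi),\qquad b_r=(r\,\mathcal L_f\eta-dr)|_E . \tag{5}
$$

Here $P$ is the projection of $\Phi$ onto $E$, which does not depend on the clock. We call $\xi(t)$ a *transverse solution*. The clock enters only through $b_r$, and it does so linearly.

Our first result is that *the following statements are equivalent:*

**(I)** *No nonzero transverse solution over $S$ is bounded on $\mathbb R$.*

**(II)** *For every clock, some metric is globally related to $g$.*

**(III)** *Every clock satisfies condition (3).*

Compactness gives (II)$\Rightarrow$(III). For the other implications we use shears. Given covectors $\alpha(t)\in E^*$ along an orbit, define $\dot\alpha$ by requiring $\dot\alpha(\xi(t))=\frac{d}{dt}[\alpha(\xi(t))]$ for all transverse solutions, and put $\Sigma_\alpha(\xi,\theta)=(\xi,\theta+\alpha(\xi))$. If $\dot\alpha=b_{r'}-b_r$, then $\Sigma_{\alpha(t)}$ carries solutions of Eq. (5) for the clock $r$ into solutions for the clock $r'$.

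To prove (I)$\Rightarrow$(II), we solve $\dot\alpha=b$ for an arbitrary continuous section $b$ of $E^*$. This is a flow version of Mañé's work on quasi-Anosov maps [9], and we give a direct argument. By (I) and compactness, there is $T_0$ such that every nonzero transverse vector more than doubles its length at some time in $[-T_0,T_0]$. The maximum of $\|\xi(t)\|$ on $[-nT_0,nT_0]$ is therefore at least $2^n\|\xi(0)\|$, and it is attained within $T_0$ of an endpoint. Since $P$ is uniformly bounded for $|t|\le T_0$, taking $T=nT_0$ with $n$ large gives

$$
\max\{\|P(x,T)\xi\|,\ \|P(x,-T)\xi\|\}\ge4\|\xi\|. \tag{6}
$$

The map $R_x\xi=(P(x,T)\xi,P(x,-T)\xi)$ thus has the left inverse $(R_x^\dagger R_x)^{-1}R_x^\dagger$, which is continuous in $x$ and has norm at most $1/4$. Write $(U_tc)_x=c_{\varphi_tx}\circ P(x,t)$. Composing $b$ with the left inverse gives $b=U_Tc^++U_{-T}c^-$, with continuous sections $c^\pm$ of supremum norm at most $\|b\|/4$. The section

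$$
\alpha_1=\int_0^TU_sc^+ds+\int_0^{-T}U_sc^-ds
$$

satisfies $\dot\alpha_1=b-(c^++c^-)$, and the remainder $c^++c^-$ has norm at most $\|b\|/2$. Repeating the step on the remainder and summing the geometric series, we obtain a continuous solution $\alpha$ with $\|\alpha\|\le\mathrm{const}\,\|b\|$. For $b=b_r-b_1$, set

$$
A=J_r^{-1}\Sigma_\alpha J_1,\qquad \langle v,w\rangle_{\tilde g}=\langle Av,Aw\rangle_g . \tag{7}
$$

Then $\Phi_r(x,t)A_x=A_{\varphi_tx}\Phi(x,t)$, which gives Eq. (2). The map $A$ alters only the component along the flow, so it amounts to resynchronizing neighboring orbits.

The implication (III)$\Rightarrow$(I) is more delicate, because the $A_x$ in (3) need not be shears. It rests on the fact that $b_r$ can be prescribed along any *simple arc*, meaning a finite orbit segment without self-intersection (compare Franks's lemma [10]). Let $\beta(t)\in E^*$ be smooth along such an arc and vanish near its ends. In a tube of small radius $\sigma$ around the arc, define

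$$
u_\sigma(\exp_{\varphi_tx}w)=-\beta(t)(w)\,\chi(\|w\|^2/\sigma^2),\qquad w\in E, \tag{8}
$$

and put $u_\sigma=0$ elsewhere. This function is smooth and vanishes on the arc, where $b_{u_\sigma}=\beta$. As $\sigma\to0$, both $u_\sigma$ and its derivative in $t$ are $O(\sigma)$. Hence, for small $\sigma$, we have $\|u_\sigma\|_{C^1}\le C_0\max\|\beta\|$, where $C_0$ depends only on $\chi$. We now proceed in three steps.

In the first step we show that *(III) excludes (a) nonzero transverse solutions that decay exponentially in both time directions, and (b) closed orbits whose transverse monodromy has the eigenvalue $1$.* Suppose that either occurs along the orbit of $x$. Let $V\ne0$ be the space of decaying solutions in case (a), and the fixed space of the monodromy over the least period in case (b). Define $\mathcal M_r\in V^*$ by

$$
\mathcal M_r(\xi)=\int b_r(\xi(t))\,dt,
$$

where the integral is over $\mathbb R$ in case (a) and over the least period in case (b).

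In case (a), the solutions of the full system (5) that decay exponentially in both directions form a space of dimension $\dim\ker\mathcal M_r$. In case (b), the bounded transverse solutions form a space $V\oplus V'$, where $V'$ comes from the other eigenvalues of modulus one. The contribution of $V'$ to $\theta$ is a bounded geometric sum, so the bounded solutions of (5) form a space of dimension $1+\dim V'+\dim\ker\mathcal M_r$. Condition (3) preserves both decay and boundedness. In both cases, therefore, $\dim\ker\mathcal M_r$ is the same for all clocks.

On the other hand, take any $\zeta\in V^*$ and extend it to $E_x$. Apply Eq. (8) on a short arc with $\beta(t)=\omega(t)\,\zeta\circ P(x,t)^{-1}$, where $\omega$ is a bump function of integral one. The forms $b_{u_\sigma}$ are uniformly bounded and tend to zero off the arc, so $\mathcal M_{u_\sigma}\to\zeta$ by dominated convergence. Thus the set of $\mathcal M_u$, with $u$ smooth, compactly supported, and $|u|<1/2$, is dense in $V^*$. Being convex, it is all of $V^*$. Then $\mathcal M_{1+u}=\mathcal M_1+\mathcal M_u$ is zero for one clock and nonzero for another, which is a contradiction.

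The second step concerns what we call pulses. A *$\delta$-pulse* is a smooth covector function $\alpha(t)$ on an orbit segment that vanishes near the ends and has $\max\|\alpha\|\ge1$ and $\max\|\dot\alpha\|\le\delta$. We claim that *if the clocks satisfying (3) form a nonmeager set, then for some $\delta>0$ no simple arc in $S$ carries $N^2+1$ $\delta$-pulses on disjoint time intervals.* By Baire's theorem, (III) implies the hypothesis of this claim.

For fixed $C$, the set of clocks satisfying (3) is closed. Indeed, setting $t=0$ bounds the maps $A_x$, so for each $x$ we can pass to a convergent subsequence and use Eq. (4). One of these closed sets must contain a closed $C^1$ ball, say of center $r_0$ and radius $\kappa$. Write $Z_r(t)=J_r\Phi_r(x,t)J_r^{-1}$. After shrinking the ball, we have a constant $C_1$ with the following property. For each $x\in S$ and each $r$ in the ball, the map $X=J_rA_x$ makes

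$$
W(t)=Z_r(t)\,X\,\Phi(x,t)^{-1}
$$

satisfy $\|W(t)^{\pm1}\|\le C_1$ for all $t$.

Suppose that a simple arc starting at $x$ carries disjoint $\delta$-pulses $\alpha_1,\dots,\alpha_{N^2+1}$, with $\|\alpha_i(t_i)\|\ge1$. Put $\gamma=\kappa/(C_0\delta)$, and let $u_i$ be given by Eq. (8) with $\beta=\gamma\dot\alpha_i$ on the whole arc. The clock $r_0+u_i$ lies in the ball, and we denote its maps by $X_i$ and $W_i$. Along the arc, $Z_{r_0+u_i}=\Sigma_{\gamma\alpha_i}Z_{r_0}$. In terms of the norms $\|X\|_j=\|Z_{r_0}(t_j)X\Phi(x,t_j)^{-1}\|$, we obtain

$$
\|X_i\|_j=\|\Sigma_{-\gamma\alpha_i(t_j)}W_i(t_j)\|\quad
\begin{cases}\le C_1,& j\ne i,\\ \ge\gamma/C_1,& j=i.\end{cases} \tag{9}
$$

The $N^2+1$ matrices $X_i$ are linearly dependent. Dividing a linear relation by its largest coefficient, we write some $X_i$ as a combination of the others with coefficients of modulus at most one. Taking the norm $\|\cdot\|_i$ gives $\gamma/C_1\le N^2C_1$. This is false for small $\delta$, which proves the claim.

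In the third step we assume (III) and derive a contradiction from a nonzero bounded transverse solution $\xi(t)$ along the orbit of some $x\in S$. Suppose first that neither limit set of $x$ carries such a solution. Then Eq. (6) holds on the limit sets, and it holds nearby with $3$ in place of $4$. For large $k$, the numbers $y_k=\|\xi(kT)\|$ therefore satisfy $\max\{y_{k-1},y_{k+1}\}\ge3y_k$. If $y_k\ge y_{k-1}$ for one such $k$, the sequence grows geometrically from there on, contrary to boundedness. So it decreases, and then $y_k\le y_{k-1}/3$. The same holds for negative times, and we have contradicted (a).

Hence a limit set $\Omega$ of $x$ carries a nonzero bounded transverse solution. We now use Selgrade's theorem [11]: a linear flow on a vector bundle over a compact, connected, chain recurrent base is uniformly hyperbolic if it has no nonzero bounded orbit. Limit sets are bases of this kind [12]. Since $P$ is not hyperbolic over $\Omega$, neither is its adjoint, so $\dot\alpha=0$ has a bounded solution with $\|\alpha(0)\|=2$ through some point of $\Omega$. Multiplying it by $\chi(t^2/T_1^2)$ with $T_1$ large produces a $\delta/2$-pulse. By continuity, every orbit of $S$ carries a $\delta$-pulse each time it passes close enough to that point. The orbit of $x$ therefore carries infinitely many disjoint $\delta$-pulses.

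If $x$ is not periodic, this contradicts the second step. If $x$ is periodic, all nearby orbits in $S$ carry $N^2+1$ disjoint pulses within a common time interval. By the second step, they are all closed, with bounded periods. This is impossible if nonperiodic points are dense in $S$.

There remains the case $S=M$. In the open set of closed orbits just found, choose a point whose least period exceeds half the supremum of the least periods. Any limit of least periods of points approaching it is a positive multiple of its own least period, and so must equal it. Its Poincaré map is therefore the identity near that point. This contradicts (b) and completes the proof.

We add three remarks. First, suppose that $S$ is the forward limit set of one of its nonperiodic orbits, as for a transitive chaotic attractor. Then (I) is equivalent to uniform hyperbolicity [11]. If (I) fails, the third step puts infinitely many $\delta$-pulses on that orbit for every $\delta$. The second step then yields a dichotomy: *either $S$ is uniformly hyperbolic and every clock is globally equivalent to a change of metric, or a generic clock violates even condition (3).* Similarly, a volume-preserving flow without equilibria on a closed manifold is chain recurrent, so it satisfies (II) exactly when it is Anosov.

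Second, all the perturbations used above are $C^\infty$. Thus (I) is also equivalent to the validity of (3) for all $C^\infty$ clocks, with $C$ bounded on a $C^1$ neighborhood of $r=1$. This uniformity cannot be dropped. The linear flow of golden-mean slope on the two-torus violates (I), yet every $C^\infty$ clock has the form $r=\mathrm{const}+du(f)$ with $u$ smooth, and $\alpha=-du|_E$ solves $\dot\alpha=b_r-b_1$.

Third, under (I) the logarithmic stretching factors in the two times differ by a uniformly bounded amount. Wherever $\Lambda(x)=\lim_{t\to\infty}\tau(x,t)/t$ exists, the Lyapunov exponents obey

$$
\lambda_r(x,A_xv)=\lambda(x,v)/\Lambda(x)
$$

for every $v\neq 0$, with no Lyapunov regularity required. The map $A_x$ is needed here. By Eq. (4), an exponentially contracted vector with $\int_0^\infty dr(\Phi v)\,dt\ne0$ has exponent zero in the new time.

We next consider dimensions, for which we drop the special assumptions on $S$ and allow equilibria. Let $\mu$ be any invariant probability measure on $S$. A clock may now be any positive $r\in L^1(\mu)$, and it transforms $\mu$ into $d\mu_r=r\,d\mu/\int r\,d\mu$. We use the boxes $B$ of a cubic grid of side $\varepsilon$ in a Euclidean space in which $M$ is embedded. At most $C\varepsilon^{-N}$ boxes meet $S$. As in Ref. [4],

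$$
D_1(\nu)=\limsup_{\varepsilon\to0}\frac{H_\varepsilon(\nu)}{|\log\varepsilon|},\qquad H_\varepsilon(\nu)=-\sum_B\nu(B)\log\nu(B),
$$

and we write $\underline D_1$ for the lower limit. Replacing the grid by a partition that has bounded overlap with it changes $H_\varepsilon$ by $O(1)$.

Let $B_\varepsilon(x)$ be the box containing $x$, and put $h_\varepsilon(x)=\log\mu(B_\varepsilon(x))/\log\varepsilon$. Earlier arguments use the pointwise limits of such ratios, which are constant along orbits [4,5,13]. We use weak limits instead. Let $\mathcal K$ be the set of weak limits of $h_\varepsilon$ in $L^2(\mu)$ along sequences $\varepsilon\to0$. Our second result is that *$\mathcal K$ is a nonempty, weakly compact set of flow-invariant functions with values in $[0,N]$, and that for every integrable clock*

$$
D_1(\mu_r)=\max_{h\in\mathcal K}\frac{\int h\Lambda\,d\mu}{\int\Lambda\,d\mu},\qquad
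\underline D_1(\mu_r)=\min_{h\in\mathcal K}\frac{\int h\Lambda\,d\mu}{\int\Lambda\,d\mu}. \tag{10}
$$

To see this, note that counting boxes gives $\mu\{h_\varepsilon>N+a\}\le C\varepsilon^a$ for $a>0$. The positive part of $h_\varepsilon-N$ therefore tends to zero in $L^2$. It follows that $\mathcal K$ is nonempty and weakly compact, and that $0\le h\le N$ for $h\in\mathcal K$.

For fixed $t$, let $\mathcal P$ be the partition of $S$ into boxes and let $\mathcal Q=\varphi_{-t}\mathcal P$. Since $\varphi_t$ is bi-Lipschitz on $S$, each cell of one partition meets at most $k$ cells of the other, with $k$ independent of $\varepsilon$. The information functions of $\mathcal P$ and $\mathcal Q$ are $|\log\varepsilon|\,h_\varepsilon$ and $|\log\varepsilon|\,h_\varepsilon\circ\varphi_t$. The information function of their common refinement exceeds each of them by a nonnegative amount. The integral of this excess is a conditional entropy, which is at most $\log k$. Therefore

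$$
\|h_\varepsilon\circ\varphi_t-h_\varepsilon\|_{L^1(\mu)}\le\frac{2\log k}{|\log\varepsilon|}, \tag{11}
$$

and every $h\in\mathcal K$ is invariant.

Now let $h_\varepsilon$ converge weakly to $h$ along some sequence. If $r$ and $1/r$ are bounded, then $\log\mu_r(B)=\log\mu(B)+O(1)$, so along that sequence

$$
\frac{H_\varepsilon(\mu_r)}{|\log\varepsilon|}=\int h_\varepsilon\,d\mu_r+o(1)\ \longrightarrow\ \int h\,d\mu_r. \tag{12}
$$

To pass to integrable clocks, write two probability measures at total variation distance $a$ as mixtures with a common part of weight $1-a$. The entropy of a mixture of two measures exceeds their mean entropy by an amount between $0$ and $\log2$. Hence the two entropies differ by at most $a\log(C\varepsilon^{-N})+\log2$. Truncating $r$ and letting $a\to0$ extends the limit in Eq. (12) to every integrable clock.

Every sequence of scales has a subsequence along which $h_\varepsilon$ converges weakly. The limit points of $H_\varepsilon(\mu_r)/|\log\varepsilon|$ are thus exactly the numbers $\int h\,d\mu_r$ with $h\in\mathcal K$. Since $h$ is invariant, Birkhoff's theorem gives $\int hr\,d\mu=\int h\Lambda\,d\mu$ and $\int r\,d\mu=\int\Lambda\,d\mu$. This proves Eq. (10).

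One consequence is that *$D_1$ and $\underline D_1$ are invariant for every ergodic measure and every integrable clock*, because $\Lambda$ is then constant. In this respect $D_1$ is more robust than the dimensions $D_q$ with $q>1$, which unbounded densities can change [14]. For instance, take Lebesgue measure for an irrational linear flow on the $N$-torus, with $r=\|x\|^{-N}(\log\|x\|)^{-2}$ near one point. Some box then has mass of order $1/|\log\varepsilon|$, so $D_q$ drops from $N$ to $0$ for all $q>1$, while $D_1$ remains $N$.

Equation (10) also gives the exact criterion for nonergodic measures: *$D_1$ is the same for all smooth clocks if and only if $\mathcal K$ contains a constant that dominates all its elements.* Sufficiency is clear. Conversely, suppose that $D_1(\mu_r)=c$ for all smooth clocks. Smooth positive densities are dense among all densities, so $h\le c$ for every $h\in\mathcal K$. The maximizer for $r=1$ has mean $c$ and must then equal $c$.

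The linear rule of Ref. [4] is the case in which $\mathcal K$ consists of the pointwise dimension alone. To see what else can happen, let $\mu$ be a mixture of $m$ ergodic measures $\mu_i$. A clock multiplies their weights by $\int r\,d\mu_i/\int r\,d\mu$. In terms of the new weights $p$, Eq. (10) reads

$$
D_1\Big(\sum_ip_i\mu_i\Big)=\max_{h\in K}\sum_ip_ih_i \tag{13}
$$

for a compact set $K\subset[0,N]^m$. If $S$ contains no equilibrium, an orbit spends time $O(\varepsilon)$ in a given box during a fixed short interval. Invariance then gives $\mu(B)=O(\varepsilon)$, so $h_i\ge1$.

Our third result is that there is no other restriction on the law. *For every nonempty compact $K\subset[1,1+\ell]^m$, with $\ell$ a positive integer, there is a $C^\infty$ volume-preserving flow without equilibria on a closed manifold of dimension $2\ell+1$ that has ergodic measures $\mu_1,\dots,\mu_m$ satisfying Eq. (13).*

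We obtain the flow as the suspension of a map of the flat torus $\mathbb T^{2\ell}$. The map is built from nested balls and ever slower rotations, in the tradition of Ref. [15]. Choose vectors $a^{(n)}\in(0,\ell)^m$ whose set of limit points is $K-(1,\dots,1)$. At level $n$ we will have a volume-preserving diffeomorphism $F_n$ and a scale $\varepsilon_n=e^{-L_n}$. For each component $i$ there will be $Q_n$ disjoint closed balls of radius $\varepsilon_n$, which $F_n$ permutes cyclically by isometries, and on which $F_n^{Q_n}$ is the identity. The index $i$ is suppressed except on $a$, and $L_n$ is common to all components. We start from $F_0=\mathrm{id}$ and $m$ disjoint balls, one for each component.

To pass from level $n-1$ to level $n$, pick one ball of each component, with centered coordinates $z\in\mathbb C^\ell$. Set $k=\lceil\exp(L_na_i^{(n)}/\ell)\rceil$ and $\rho=k\varepsilon_n$, and define

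$$
G(z)_j=z_j\exp\!\big[2\pi\mathrm i\,k^{-j}\chi(\|z\|^2/\varepsilon_{n-1}^2)\big],\qquad j=1,\dots,\ell. \tag{14}
$$

Let $G$ be the identity outside the chosen balls, and put $F_n=F_{n-1}\circ G$. The map $G$ preserves volume, since it shifts the angles by functions of the moduli. It is the return map of $F_n$ to each chosen ball, and on the concentric ball of half the radius it is a rigid rotation of order $k^\ell$.

The $G$-orbit of $(\rho,\dots,\rho)$ consists of $k^\ell$ points on the torus $|z_j|=\rho$. For two of them that are $c$ iterates apart, take the least $j$ such that $k^j$ does not divide $c$. Their $j$th angles differ by a nontrivial multiple of $2\pi/k$, so their distance is at least $2\rho\sin(\pi/k)\ge4\varepsilon_n$. The balls of radius $\varepsilon_n$ about these points, together with their images under $F_n$, are the balls of level $n$. Their number is $Q_n=Q_{n-1}k^\ell$.

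Because $0<a_i^{(n)}<\ell$, letting $L_n\to\infty$ gives $k\to\infty$, $\rho\to0$, and $G\to\mathrm{id}$ in $C^\infty$. We take $L_n$ so large that the new balls lie in the rigidly rotated region, that $F_n^{\pm1}$ is within $2^{-n}$ of $F_{n-1}^{\pm1}$ in $C^n$, and that, for all $i$,

$$
\rho\le e^{-nL_{n-1}},\qquad \big|L_n^{-1}\log Q_n-a_i^{(n)}\big|\le1/n. \tag{15}
$$

The limit $F$ is a $C^\infty$ volume-preserving diffeomorphism that permutes the balls of each level and component cyclically. The nested balls of component $i$ define a Cantor set, on which any invariant probability measure must give mass $1/Q_n$ to each ball of level $n$. There is thus exactly one such measure $\nu_i$, and it is ergodic.

To compute the entropies, let $\varepsilon=e^{-s}$ with $L_{n-1}\le s\le L_n$. The support of $\nu_i$ lies within distance $\varepsilon$ of $Q_{n-1}$ tori of dimension $\ell$ and radii $\rho$. Counting the boxes that meet it gives

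$$
H_\varepsilon(\nu_i)\le\log Q_{n-1}+\ell\max\{0,\,s+\log\rho\}+O(1). \tag{16}
$$

For $s\le nL_{n-1}$, Eq. (15) shows that the second term vanishes and the first is at most $s[a_i^{(n-1)}+o(1)]$. For $s\ge nL_{n-1}$, the first term is $o(s)$, and

$$
\ell(s+\log\rho)=L_na_i^{(n)}-\ell(L_n-s)+O(1)\le s\,a_i^{(n)}+O(1).
$$

The change between the two regimes occurs at the same $s$ for all components. At $s=L_n$, each box meets a bounded number of balls of level $n$, so $H_\varepsilon(\nu_i)\ge\log Q_n-O(1)$. Together with Eq. (15), these bounds give

$$
\limsup_{s\to\infty}\frac1s\sum_ip_iH_\varepsilon(\nu_i)=\limsup_{n\to\infty}\sum_ip_ia_i^{(n)}=\max_{h\in K}\sum_ip_ih_i-1 .
$$

Finally, let $\mu_i$ be the product of $\nu_i$ with Lebesgue measure in the unit-time suspension of $F$. This adds $s+O(1)$ to each entropy, and forming the mixture adds at most $\log m$. Equation (13) follows.

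As an illustration, take $\ell=1$, $m=2$, and $K=\{(2,1),(1,2)\}$. The balls are then equally spaced on circles. For $\varepsilon_n\le\varepsilon\le\varepsilon_{n-1}$, an $\varepsilon$-ball centered on the support of $\nu_i$ has mass comparable to $Q_{n-1}^{-1}\min\{1,\varepsilon/\rho\}$. In the resulting three-dimensional flow, the upper pointwise dimension is $2$ and the lower one is $1$ at every point of both components. Nevertheless,

$$
D_1=1+\max\{p_1,p_2\},
$$

which takes every value in $[3/2,2)$ under smooth clocks. Constancy of both pointwise dimensions therefore does not guarantee invariance, and no rule that averages a fixed function over $\mu_r$ can hold in general.

These results bear on the Kaplan–Yorke identity between $D_1$ and the Lyapunov dimension [16]. For an ergodic measure, the Lyapunov dimension is unchanged by smooth clocks [4]. Equation (10) now shows that the truth of the identity is independent of the clock, whether or not the pointwise dimension exists. For nonergodic measures, the averaged Lyapunov dimension proposed in Ref. [4] is linear in the weights, so it cannot equal $D_1$ for all clocks when the law (13) is nonlinear.

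For relativistic chaos, it follows that the information dimension of a compactly supported ergodic measure is the same for all observers whose clocks are mutually integrable. Absorbing every change of observer into the geometry of phase space is a much stronger property, which on a transitive aperiodic set without equilibria is equivalent to uniform hyperbolicity. We have not determined how this criterion changes in the presence of equilibria, nor the exact smoothness of the clocks above which exceptions such as the golden-mean flow appear.

---

[1] G. Francisco and G. E. A. Matsas, Gen. Relativ. Gravit. **20**, 1047 (1988).

[2] N. J. Cornish and J. J. Levin, Phys. Rev. D **55**, 7489 (1997).

[3] A. E. Motter, Phys. Rev. Lett. **91**, 231101 (2003); A. E. Motter and A. Saa, *ibid.* **102**, 184101 (2009).

[4] A. E. Motter and K. Gelfert, Phys. Rev. E **79**, 065202(R) (2009), arXiv:0905.3416.

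[5] K. Gelfert and A. E. Motter, Commun. Math. Phys. **300**, 411 (2010), arXiv:1010.1791.

[6] L. Barreira, Y. Pesin, and J. Schmeling, Ann. Math. **149**, 755 (1999).

[7] F. Ledrappier and M. Misiurewicz, Ergodic Theory Dynam. Systems **5**, 595 (1985); V. Sadovskaya, arXiv:0809.0343.

[8] D. V. Anosov and Ya. G. Sinai, Russ. Math. Surv. **22**(5), 103 (1967); W. Parry, Commun. Math. Phys. **106**, 267 (1986).

[9] R. Mañé, Trans. Amer. Math. Soc. **229**, 351 (1977); Lect. Notes Math. **597**, 389 (1977).

[10] J. Franks, Trans. Amer. Math. Soc. **158**, 301 (1971).

[11] J. F. Selgrade, Trans. Amer. Math. Soc. **203**, 359 (1975). See also R. J. Sacker and G. R. Sell, J. Differential Equations **22**, 478 (1976). For the statement that (I) is equivalent to hyperbolicity on a chain recurrent set of a flow, see R. C. Churchill, J. Franke, and J. Selgrade, Proc. Amer. Math. Soc. **62**, 137 (1977).

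[12] C. Conley, *Isolated Invariant Sets and the Morse Index* (American Mathematical Society, 1978).

[13] C. D. Cutler, Ergodic Theory Dynam. Systems **10**, 451 (1990).

[14] H. Schulz-Baldes and J. Bellissard, Rev. Math. Phys. **10**, 1 (1998).

[15] D. V. Anosov and A. B. Katok, Trans. Moscow Math. Soc. **23**, 1 (1970); R. Bowen and J. Franks, Topology **15**, 337 (1976).

[16] J. L. Kaplan and J. A. Yorke, Lect. Notes Math. **730**, 204 (1979).
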